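\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Randomizing the Number of Centers Is Equivalent to Oversampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rozho\v{n} showed that $k$-means++ is a constant-factor approximation with
constant probability once $k$ is drawn uniformly from $\{K,\ldots,2K-1\}$. We
characterize how much such a random budget can help \emph{any} polynomial-time
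algorithm. For $k$-means, $k$-median and $k$-center, over any family of metric
spaces, the best ratio attainable with $k$ centers for almost all $k$ equals
the best ratio attainable for every $k$ with $(1+\eta)k$ centers, where
$\eta>0$ is arbitrarily small.

It follows that a random budget can remove an NP-hardness barrier. In doubling
metrics and in planar and minor-free graphs, it is NP-hard to approximate
$k$-center within any factor below $2$. For a random budget we obtain expected
ratio $1+\eps$, without ever opening more than $k$ centers.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(M,d)$ be a metric space, $F\subseteq M$ a set of admissible centers, and
$X$ a multiset of $n$ points of $M$. For $p\in[1,\infty]$, we want a set
$C\subseteq F$ of at most $k$ centers minimizing
\[
  \phi(X,C)=\bigl\|\,(d(x,C))_{x\in X}\,\bigr\|_p .
\]
We write $\OPT^k(X)$ for the minimum. The case $p=1$ is $k$-median. The case
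$p=2$ is $k$-means, whose cost and approximation ratios are usually squared.
The case $p=\infty$ is $k$-center if $F=M$, and $k$-supplier in general. A
\emph{setting} consists of $p$ and a family of pairs $(M,F)$, such as all
planar graph metrics; the dataset $X$ is arbitrary.

A user of a clustering algorithm seldom needs one exact value of $k$. This led
Rozho\v{n} \cite{Roz26} to the experiment in which $X$ and $K$ are fixed first,
and then
\begin{equation}\label{eq:experiment}
  k\sim\operatorname{Unif}(\{K,\ldots,2K-1\}).
\end{equation}
The algorithm and the optimum both get $k$ centers. He proved that in this
experiment $k$-means++, whose worst-case ratio is logarithmic \cite{AV07}, is an
$O(1)$-approximation with constant probability. Other algorithms achieve a
constant ratio for every $k$, so his theorem leaves a basic question open.
Does a random budget make clustering itself easier, and by how much?

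We answer it by comparing two ways of relaxing the budget.
\begin{itemize}
\item A \emph{$\delta$-smoothed $\alpha$-approximation} returns at most $k$
centers. For every $X$ and $K$, its cost is at most $\alpha\OPT^k(X)$ for all
but at most $\delta K$ budgets $k\in\{K,\ldots,2K-1\}$.
\item An \emph{$(\alpha,\eta)$-oversampling algorithm} returns at most
$(1+\eta)k$ centers. Its cost is at most $\alpha\OPT^k(X)$ for every $X$ and
$k$.
\end{itemize}
The \emph{smoothed threshold} of a setting is the infimum of those $\alpha$ for
which a polynomial-time $\delta$-smoothed $\alpha$-approximation exists for
every $\delta>0$. The \emph{oversampling threshold} is defined in the same way,
with every $\eta>0$.

\begin{theorem}\label{thm:main}
Consider any setting that has a polynomial-time $\gamma$-approximation for some
constant $\gamma$. Its smoothed threshold equals its oversampling threshold.
More precisely, let $0<\eps\le1/4$, $0<\eta\le1$ and $0<\delta<1$.
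\begin{enumerate}[label=(\roman*)]
\item An $(\alpha,\eta)$-oversampling algorithm yields a $\delta$-smoothed
$(1+6\eps)\alpha$-approximation whenever
\[
  \delta\ \ge\ \frac{84\,\eta}{\eps}\,\ln\frac{3\gamma}{\eps\eta}.
\]
The new algorithm makes $O(n^3)$ calls to the two given ones, and its ratio is
at most $\gamma$ on every budget.
\item A $\delta$-smoothed $\alpha$-approximation yields an
$(\alpha,\delta)$-oversampling algorithm.
\end{enumerate}
\end{theorem}

A constant $\gamma$ is available for $k$-median, $k$-means, $k$-center and
$k$-supplier in all metrics \cite{GT08,HS86}. Part (ii) is immediate, and the
content is in part (i). It assumes nothing about the aspect ratio or about how
fast $\OPT^k(X)$ decreases. It also bounds the expected ratio in
\eqref{eq:experiment} by $(1+6\eps)\alpha+\delta\gamma$.

The gain over a fixed budget can be as large as possible. Farthest-first
traversal approximates $k$-center within a factor $2$ \cite{Gon85}. Doing
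better is NP-hard even in planar graphs \cite{Ple80} and in the plane with the
$\ell_1$ or $\ell_\infty$ norm, and in the Euclidean plane it is NP-hard to
beat $1.82$ \cite{FG88}. All these barriers disappear when $k$ is random.

\begin{theorem}\label{thm:center}
Consider $k$-center or $k$-supplier in one of the following settings:
\begin{enumerate}[label=(\alph*)]
\item finite metrics of bounded doubling dimension, or $M=F=\R^D$ for fixed $D$
with the $\ell_1$, $\ell_2$ or $\ell_\infty$ norm;
\item shortest-path metrics of edge-weighted graphs excluding a fixed minor.
\end{enumerate}
For all $\eps,\delta\in(0,1)$ there is a deterministic polynomial-time
$\delta$-smoothed $(1+\eps)$-approximation. Its expected ratio in
\eqref{eq:experiment} is at most $1+\eps+3\delta$. In case (a), the running
time is polynomial even for $\eps=\delta=(\log n)^{-c}$, where $c>0$ depends
only on the dimension.
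\end{theorem}

Thus the expected ratio of $k$-center in fixed dimension is $1+o(1)$, and every
hard instance is hard for only a vanishing fraction of the budgets up to $K$.
Section~\ref{sec:limits} shows that two features of this result are necessary.
A window of $K^{1-c}$ budgets gives no advantage over a single budget, and in
unrestricted metrics the smoothed threshold of $k$-center is still $2$.

\subsection{Related work}

\paragraph{Random budgets.}
Budget-smoothed analysis was introduced for submodular maximization by
Rubinstein and Zhao \cite{RZ22}, and brought to clustering in \cite{Roz26}. We
take from \cite{Roz26} the model and the plan of grouping budgets into blocks
of nearly equal optimum cost. The analysis there is specific to $k$-means++ and
loses a large constant. Ours is a reduction that loses a factor $1+O(\eps)$.
It produces a different algorithm, so it does not imply the theorem of
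\cite{Roz26}. An older relative is Young's \emph{loose competitiveness}
\cite{You94,You02}, which turns resource augmentation for paging into a
guarantee for most cache sizes. That notion excuses the cache sizes at which
the cost is negligible. We need no such exception.

\paragraph{Oversampling.}
Extra centers improve $k$-means++ \cite{ADK09}. For $k$-center, approximation
schemes with $(1+\eta)k$ centers are known in planar graphs \cite{EKM14,FKS19}
and in doubling metrics \cite{CFS21}. We do not claim these bicriteria
guarantees as new; the new step is to remove the extra centers. Li and
Svensson \cite{LS16} remove a \emph{constant number} of extra centers from a
$k$-median algorithm, for every $k$. By the hardness results above, no such
worst-case statement can hold for $k$-center with $\eta k$ extra centers
unless $\mathrm{P}=\mathrm{NP}$.

\paragraph{Borrowed tools.}
Replacing a dataset by the weighted centers of an approximate solution is
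standard \cite{GMM03}, as is closing centers along a two-colored
nearest-neighbor forest \cite{CGTS02}. Distinguishing centers that have a
close private partner in the optimum is reminiscent of the well-separated pairs
used for consistent clustering \cite{FLNS21}.

\subsection{Our approach, in a nutshell}

The obvious attempt is to run the oversampling algorithm with budget
$k/(1+\eta)$. This works when the optimum is nearly constant across the window.
But if $\OPT^k(X)=4^{-k}$, giving up $\eta k$ centers costs an exponential
factor.

A steep decrease has a compensating benefit. Suppose that the optimum falls
from much more than $V$ to much less than $V$ within $N$ consecutive budgets.
Take a solution $S$ from the cheap end of this range and move every point to
its center. All but $O(N)$ centers of $S$ are expensive to close, since
otherwise closing $N+1$ of them would beat the optimum at the other end. A
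solution of cost $V$ must therefore place a private center next to almost every
expensive one. So we can open the expensive centers outright, which leaves an
instance on $O(N)$ locations. Oversampling on that instance wastes $O(\eta N)$
centers, however large $k$ is.

Hence only the first $O(\eta N)$ budgets with optimum about $V$ can be bad.
Each budget contributes to $N$ for a bounded number of scales $V$, and summing
over the scales gives the theorem.

\section{Preliminaries}\label{sec:prelim}

The space $M$ is either finite and part of the input, or a normed space
$\R^D$. We read $1/p$ as $0$ when $p=\infty$. Throughout, $\cA(X,k)$ denotes the
output of the $\gamma$-approximation and $\cB(X,k)$ that of the
$(\alpha,\eta)$-oversampling algorithm. We treat both as deterministic.
Randomized ones can be repeated until all calls succeed with high probability,
because costs can be evaluated.

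The sequence $\OPT^k(X)$ is nonincreasing, and constant for $k\ge n$. For $V>0$
let
\[
  \kappa(V)=\min\{k\ge1:\OPT^k(X)\le V\}\in\{1,\ldots,n\}\cup\{\infty\}.
\]

Given a finite set $S\subseteq F$, move each point of $X$ to a nearest center in
$S$, and call the resulting multiset $X_S$. We always discard centers that
receive no point, so each $s\in S$ has multiplicity $w(s)\ge1$ in $X_S$. The
triangle inequalities for $d$ and for $\|\cdot\|_p$ give, for every center set
$C$,
\begin{equation}\label{eq:move}
  |\phi(X,C)-\phi(X_S,C)|\le\phi(X,S).
\end{equation}
For $s\in S$, define its \emph{isolation} and its \emph{closing cost} by
\[
  \Delta(s)=d(s,S\setminus\{s\}),\qquad \rho(s)=w(s)^{1/p}\Delta(s).
\]
Both are infinite if $|S|=1$.

\section{Analysis}\label{sec:analysis}

\subsection{The algorithm}\label{sec:algorithm}

Given $S$ and an integer $1\le u\le|S|$, call the $u$ centers of smallest
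closing cost \emph{light} and the others \emph{heavy}. The \emph{core}
$Y\subseteq S$ consists of the light centers and, if heavy centers exist, one
nearest heavy center for each light center. Thus $|Y|\le2u$, and every center
in $S\setminus Y$ is heavy. Let $X_{S,Y}$ be the part of $X_S$ located in $Y$.

The algorithm builds a list of \emph{candidates}. For each $m=1,\ldots,n$, it
lists
\begin{enumerate}
\item the set $S=\cA(X,m)$;
\item the set $\cB(X,m)$;
\item for each $1\le u\le|S|$, with core $Y$, and each $1\le j\le|Y|$, the set
\[
  (S\setminus Y)\cup\cB(X_{S,Y},j).
\]
\end{enumerate}
On budget $k$, it returns the cheapest candidate with at most $k$ centers. The
list depends on neither $k$ nor $K$, and it takes $O(n^3)$ calls to build.
Candidates of the first kind guarantee ratio $\gamma$ on every budget.

\subsection{Oversampling only the core}\label{sec:core}

In this subsection we fix $V>0$ and $\Lambda\ge3\gamma/(\eps\eta)$, and put
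\[
  k^-=\kappa(\Lambda V),\qquad k^\circ=\kappa(V),\qquad
  k^+=\kappa(V/\Lambda),\qquad N=k^+-k^-.
\]
We assume that $k^+<\infty$ and $N\ge1$. Let $S=\cA(X,k^+)$. Then
\begin{equation}\label{eq:fine}
  |S|\le k^+,\qquad \phi(X,S)\le\gamma V/\Lambda\le\eps V.
\end{equation}
Take $u=\min\{2N+2,|S|\}$, which determines the light centers and the core $Y$.
Let $O$ be an optimal solution for $X$ with budget $k^\circ$. By
\eqref{eq:move} and \eqref{eq:fine},
\begin{equation}\label{eq:O}
  \phi(X_S,O)\le(1+\eps)V.
\end{equation}

We first check that heavy centers are indeed expensive to close.

\begin{lemma}\label{lem:heavy}
Every heavy center $s$ satisfies
\[
  \rho(s)\ge\frac{2V}{\eps\eta\,(N+1)^{1/p}}.
\]
\end{lemma}

\begin{proof}
Since a heavy center exists, there are exactly $2N+2$ light ones. Order the
pairs of centers in $S$ by distance, breaking ties arbitrarily, and let each
center choose the first pair containing it. The chosen pairs form a forest,
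because the last pair of a cycle is chosen by neither of its endpoints.
Properly color this forest with two colors. Some color class contains a set $R$
of $N+1$ light centers, and each center in $R$ has a nearest neighbor outside
$R$. Each has closing cost at most $\rho(s)$, so
\[
  \phi(X,S\setminus R)\le\phi(X_S,S\setminus R)+\eps V
  \le(N+1)^{1/p}\rho(s)+\eps V.
\]
The nonempty set $S\setminus R$ has at most $k^+-N-1=k^--1$ centers. By the
definition of $k^-$, its cost exceeds $\Lambda V$. The claim follows from
$\Lambda-\eps\ge2/(\eps\eta)$.
\end{proof}

Next, forcing all heavy centers into the solution barely changes its size or
its cost.

\begin{lemma}\label{lem:force}
There is a set $O'\subseteq F$ containing all heavy centers such that
\[
  |O'|\le k^\circ+\eta(N+1),\qquad \phi(X_S,O')\le(1+3\eps)V.
\]
\end{lemma}

\begin{proof}
Call a heavy center $s$ \emph{displaced} if $d(s,O)>\eps\Delta(s)$, and let $q$
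be the number of displaced centers. By Lemma~\ref{lem:heavy}, each of them
satisfies
\[
  w(s)^{1/p}\,d(s,O)>\frac{2V}{\eta\,(N+1)^{1/p}}.
\]
If $p=\infty$, this contradicts \eqref{eq:O}, so $q=0$. If $p<\infty$, we sum
the $p$-th powers and compare with \eqref{eq:O} to get $q\le\eta^p(N+1)$. In
both cases $q\le\eta(N+1)$.

Each heavy center $s$ that is not displaced has a \emph{partner} $o(s)\in O$
with $d(s,o(s))\le\eps\Delta(s)$. Partners are distinct, since $o(s)=o(s')$ for
$s\ne s'$ would give
\[
  d(s,s')\le\eps\Delta(s)+\eps\Delta(s')\le2\eps\,d(s,s')<d(s,s').
\]
Obtain $O'$ from $O$ by deleting all partners and then adding all heavy
centers. This gives $|O'|\le k^\circ+q$.

Points of $X_S$ at heavy centers now cost nothing. Consider a light center $y$
whose nearest center in $O$ was deleted, say $o(s)$. As $y\in S\setminus\{s\}$,
we have $\Delta(s)\le d(y,s)$, and hence
\[
  d(y,O)=d(y,o(s))\ge d(y,s)-\eps\Delta(s)\ge(1-\eps)\,d(y,s)
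  \ge(1-\eps)\,d(y,O').
\]
For the other light centers, $d(y,O')\le d(y,O)$. By \eqref{eq:O} and
$\eps\le1/4$,
\[
  \phi(X_S,O')\le\frac{1+\eps}{1-\eps}\,V\le(1+3\eps)V. \qedhere
\]
\end{proof}

We can now bound the surplus of centers in terms of $N$ rather than $k^\circ$.

\begin{lemma}\label{lem:candidate}
Some candidate has at most $k^\circ+10\eta N$ centers and cost at most
$(1+4\eps)\alpha V$ on $X$.
\end{lemma}

\begin{proof}
The set $O'$ of Lemma~\ref{lem:force} contains $S\setminus Y$. Put
$O''=O'\setminus(S\setminus Y)$. No point of $Y$ is farther from $O''$ than from
$O'$. Indeed, the heavy centers in $Y$ belong to $O''$, and each light center
has a nearest heavy center among them. In particular, $O''$ is nonempty and
$\phi(X_{S,Y},O'')\le(1+3\eps)V$.

Let $j=\min\{|O''|,|Y|\}$. Since $Y\subseteq F$ has cost zero on $X_{S,Y}$, in
either case
\[
  \OPT^j(X_{S,Y})\le(1+3\eps)V.
\]
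Consider the candidate $C=(S\setminus Y)\cup\cB(X_{S,Y},j)$. Points of $X_S$
outside $Y$ cost nothing under $C$. Therefore, by \eqref{eq:move},
\[
  \phi(X,C)\le\alpha(1+3\eps)V+\eps V\le(1+4\eps)\alpha V.
\]
Finally, $|S\setminus Y|+|O''|=|O'|$ and $|Y|\le4(N+1)$, so
\[
  |C|\le|S\setminus Y|+j+\eta j\le|O'|+\eta|Y|
  \le k^\circ+5\eta(N+1)\le k^\circ+10\eta N. \qedhere
\]
\end{proof}

\subsection{Counting the bad budgets}\label{sec:count}

Call a budget $k$ \emph{bad} if the algorithm's cost on it exceeds
$(1+6\eps)\alpha\OPT^k(X)$.

\begin{lemma}\label{lem:count}
For every integer $T\ge1$, the number of bad budgets in $\{1,\ldots,T\}$ is at
most
\[
  \frac{42\,\eta}{\eps}\,\ln\Bigl(\frac{3\gamma}{\eps\eta}\Bigr)\,T.
\]
\end{lemma}

\begin{proof}
Let $L$ be the least integer for which $\Lambda=(1+\eps)^L$ is at least
$3\gamma/(\eps\eta)$. Since $\eps\le1/4$, we have
$L\le(2/\eps)\ln(3\gamma/(\eps\eta))$. For $i\in\mathbb Z$, define
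\[
  V_i=(1+\eps)^{-i},\qquad k_i=\kappa(V_i),\qquad
  I_i=\{k:k_i\le k<k_{i+1}\}.
\]
The sequence $k_i$ is nondecreasing, and the \emph{block} $I_i$ consists of the
budgets with $V_{i+1}<\OPT^k(X)\le V_i$. A budget in no block has optimum zero,
so $\cA$ solves it exactly.

Suppose that some candidate has at most $k_i+x$ centers, where $x\ge0$, and
cost at most $(1+4\eps)\alpha V_i$. It is feasible for all but at most $x$
budgets of $I_i$. On those where it is feasible, its ratio is at most
$(1+4\eps)(1+\eps)\alpha\le(1+6\eps)\alpha$. So $I_i$ contains at most $x$ bad
budgets. We apply this to each nonempty block with $k_i\le T$, distinguishing
two cases.

First, suppose that $k_{i+L}\le T$. Apply Lemma~\ref{lem:candidate} with
$V=V_i$, so that $N=k_{i+L}-k_{i-L}$. We have $N\ge1$ because $I_i$ is nonempty.
The blocks of this kind therefore contain at most
\[
  10\eta\sum_{i:\,k_{i+L}\le T}(k_{i+L}-k_{i-L})
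  \le10\eta\cdot2L\sum_{h:\,k_{h+1}\le T}(k_{h+1}-k_h)
  \le20\eta LT
\]
bad budgets. Here we used that each increment $k_{h+1}-k_h$ occurs in at most
$2L$ of the differences.

Second, suppose that $k_i\le T<k_{i+L}$. By monotonicity, this holds for at
most $L$ indices $i$. For each of them, the candidate $\cB(X,k_i)$ has at most
$k_i+\eta T$ centers and cost at most $\alpha V_i$. These blocks contain at
most $\eta LT$ bad budgets.

The total is at most $21\eta LT$, as required.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Lemma~\ref{lem:count} with $T=2K-1$, together with the
observations in Section~\ref{sec:algorithm}.

For (ii), given $X$ and $k$, run the smoothed algorithm on the budgets
$k,\ldots,k+\lfloor\delta k\rfloor$ and return the cheapest output. These
budgets lie in $\{k,\ldots,2k-1\}$, and there are more than $\delta k$ of them.
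So one of them, say $t$, yields cost at most
$\alpha\OPT^t(X)\le\alpha\OPT^k(X)$.

By (ii), the oversampling threshold is at most the smoothed threshold. For the
reverse inequality, fix $\eps$ and $\delta$. The condition in (i) holds for all
sufficiently small $\eta$, so the smoothed threshold is at most $1+6\eps$ times
the oversampling threshold. Now let $\eps\to0$.
\end{proof}

\subsection{Approximation schemes for \texorpdfstring{$k$}{k}-center}
\label{sec:center}

In this subsection $p=\infty$, and we may take $\gamma=3$ \cite{HS86}. The
reduction calls $\cB$ on datasets other than $X$, so we need oversampling
algorithms that allow arbitrary $X$ and $F$. Both algorithms below use known
techniques. We include the proofs to cover this generality.

The first is the ball-growing method of \cite{NHK08}.

\begin{lemma}\label{lem:doubling}
In setting (a), for $\eps,\eta\in(0,1]$ there is a
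$((1+\eps)^2,\eta)$-oversampling algorithm. Its running time is
$\exp\bigl((2/(\eps\eta))^{O(1)}\bigr)$ times a fixed polynomial in the input
size, with constants depending on the dimension.
\end{lemma}

\begin{proof}
Let $D$ bound the doubling dimension. If the $3$-approximation has cost zero,
return it. Otherwise it gives $O(1/\eps)$ guesses for a radius $r$, one of
which satisfies $\OPT^k(X)\le r\le(1+\eps)\OPT^k(X)$. We try them all and keep
the cheapest output with at most $(1+\eta)k$ centers. Consider the correct
guess.

Let $Z\subseteq X$ be a maximal set with pairwise distances greater than
$\eps r$. For $U\subseteq Z$, let $\tau(U)$ be the least number of balls of
radius $r$, centered in $F$, that cover $U$. Then $\tau(Z)\le k$. We can compute
$\tau(U)$ and an optimal cover by dynamic programming over the subsets of $U$,
in time $3^{|U|}$ times a polynomial.

Start with $U=Z$. While $U$ is nonempty, pick $z\in U$ and put
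$U_j=\{y\in U:d(y,z)\le2rj\}$. Find the least $j\ge0$ with
$\tau(U_{j+1})\le(1+\eta)\tau(U_j)$. Open an optimal cover of $U_{j+1}$ and
delete $U_{j+1}$ from $U$.

The sets $U_j$ selected in different iterations are at distance greater than
$2r$, so no ball of radius $r$ meets two of them. Their values $\tau(U_j)$ thus
sum to at most $k$, and we open at most $(1+\eta)k$ centers. Every point of $X$
is within $(1+\eps)r$ of one of them.

If the search reaches $j\ge1$, then
$(1+\eta)^j\le\tau(U_j)\le|U_j|\le(8j/\eps)^D$, where the last step uses the
doubling property. Hence $j=O(\eta^{-1}\log(2/(\eps\eta)))$, and all the sets
we examine have size $(2/(\eps\eta))^{O(1)}$. For any guess, we abort if this
bound on $j$ is exceeded or if some point of $Z$ cannot be covered.
\end{proof}

The second is local search, analyzed as in \cite{MR10,CKM19}. We use the
following consequence of the separator theorem for minor-free graphs
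\cite{AST90,Fre87}; see \cite{HQ17} for this formulation. For every graph $H$
and every $\theta>0$ there is a constant $b$ with the following property. The
vertices of any $H$-minor-free graph on $\nu$ vertices can be covered by sets
$W_1,\ldots,W_m$ of size at most $b$, such that every edge lies inside some
$W_i$ and $\sum_i|W_i|\le(1+\theta)\nu$.

\begin{lemma}\label{lem:minor}
In setting (b), for every $\eta\in(0,1]$ there is a polynomial-time
$(1,\eta)$-oversampling algorithm.
\end{lemma}

\begin{proof}
Let the graph be connected and $H$-minor-free, with positive edge lengths, and
let $b$ correspond to $\theta=\eta/6$. By trying all distances, we may assume
that we know $r=\OPT^k(X)$. Call $C\subseteq F$ a \emph{cover} if
$\phi(X,C)\le r$. Start from the cover $F$. As long as possible, replace at most
$b$ centers by fewer centers while keeping a cover. Let $C$ be the result, let
$O$ be a cover with at most $k$ centers, and put $C'=C\setminus O$ and
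$O'=O\setminus C$. We may assume that $C'$ is nonempty.

Give each vertex an \emph{owner}, namely its nearest center in $C'\cup O'$, with
ties broken by a fixed order. The vertices with a given owner induce a
connected subgraph. Contract these subgraphs and keep only the edges between
$C'$ and $O'$. The resulting bipartite graph $G$ is $H$-minor-free.

Suppose that $x\in X$ is not within distance $r$ of $C\cap O$. Then it is within
$r$ of some $c\in C'$ and of some $o\in O'$. A vertex $v$ on a shortest path
from $x$ to $c$ has its owner within $d(x,v)+d(v,c)\le r$ of $x$, and the same
holds on a shortest path from $x$ to $o$. Along the walk from $c$ through $x$ to
$o$, the owner changes at some point from $C'$ to $O'$. So some edge of $G$ has
both endpoints within distance $r$ of $x$.

It follows that replacing any $W\subseteq C'$ by its neighborhood $N_G(W)$
preserves a cover. Local optimality gives $|W|\le|N_G(W)|$ whenever $|W|\le b$.
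Now take the sets $W_i$ for $G$, with $\nu=|C'|+|O'|$. The centers of $C'$ that
lie in $W_i$ and in no other set have all their neighbors in $O'\cap W_i$, so
there are at most $|O'\cap W_i|$ of them. At most $\theta\nu$ vertices lie in
several sets. Consequently,
\[
  |C'|\le\theta\nu+\sum_i|O'\cap W_i|\le|O'|+2\theta(|C'|+|O'|).
\]
With $\theta=\eta/6$, this gives $|C'|\le(1+\eta)|O'|$, and so
$|C|\le(1+\eta)k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Put $\eps'=\eps/20$ and $\eta=c_0(\eps\delta)^2$, where $c_0>0$ is a sufficiently
small absolute constant. The condition of Theorem~\ref{thm:main}(i) then holds
for $\eps'$, $\eta$, $\delta$ and $\gamma=3$. Apply it to the algorithm of
Lemma~\ref{lem:doubling} or Lemma~\ref{lem:minor}. The ratio is at most
$(1+6\eps')(1+\eps')^2\le1+\eps$ on all but $\delta K$ budgets of the window, and
at most $3$ on the rest. In case (a) the running time is
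$\exp\bigl((2/(\eps\delta))^{O(1)}\bigr)$ times a fixed polynomial, which proves
the last assertion.
\end{proof}

\subsection{What a random budget cannot do}\label{sec:limits}

In case (a) of Theorem~\ref{thm:center}, only $K/(\log n)^c$ budgets of the
window are bad. This cannot be improved to a smaller power of $K$.

\begin{proposition}\label{prop:window}
Consider $k$-center in a normed plane or in planar graphs, and fix $c\in(0,1)$
and $\alpha\ge1$. Suppose that a polynomial-time algorithm has ratio $\alpha$,
for every $X$ and $K$, on at least one of the first $\lceil K^{1-c}\rceil$
budgets starting at $K$. Then there is a polynomial-time $\alpha$-approximation
for every budget.
\end{proposition}

\begin{proof}
Given $X$ and $k\le n$, take $m=k^{\lceil1/c\rceil}$ copies of the instance,
at mutual distances greater than $2\alpha$ times its diameter. In the graph
case, join the copies in a path by long edges. Put $K=mk$, so that
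$m\ge\lceil K^{1-c}\rceil$. On some budget $t$ with $K\le t<K+m$, the algorithm
has cost at most $\alpha\OPT^k(X)$. No center then serves two copies, so some
copy is served by at most $k$ centers. In the graph case, these centers lie in
that copy. Trying all $t$ and all copies gives the required solution.
\end{proof}

Theorem~\ref{thm:main}(ii) also transfers the classical lower bounds for
unrestricted metrics, because they tolerate a few extra centers.

\begin{proposition}\label{prop:general}
Assume $\mathrm{P}\ne\mathrm{NP}$. Over all finite metrics, the smoothed
threshold is $2$ for $k$-center and $1+2/e$ for $k$-median. For $k$-means with
squared costs, it is at least $1+8/e$.
\end{proposition}

\begin{proof}
The two upper bounds hold for every budget, by \cite{Gon85} and by the
$(1+2/e+\eps)$-approximation for $k$-median of \cite{OAI26}. For the lower
bounds, it suffices to consider the oversampling threshold.

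On a metric with distance $1$ between adjacent vertices and $2$ otherwise, an
$(\alpha,1)$-oversampling algorithm for $k$-center with $\alpha<2$ approximates
minimum dominating set within a factor $2$. This is NP-hard \cite{RS97}.

For the other objectives we follow \cite{JMS02}. It is NP-hard to distinguish
set systems that $k$ sets cover from those in which any $k$ sets cover at most
a $1-1/e+\eps$ fraction of the elements \cite{Fei98}. In the second case, by
averaging, $(1+\eta)k$ sets cover at most a fraction
$\beta=(1+\eta)(1-1/e+\eps)$. Let the elements be the points and the sets be
the admissible centers. Put an element at distance $1$ from the sets containing
it and at distance $3$ from the other sets, and let all remaining distances be
$2$. The average of $d(x,C)^p$ is $1$ at the optimum in the first case. In the
second it is at least $1+(3^p-1)(1-\beta)$, even with $(1+\eta)k$ centers. Let
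$\eps,\eta\to0$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{Other laws for the budget.}
Lemma~\ref{lem:count} holds for all $T$ at once. Every distribution on the
positive integers with nonincreasing probabilities is a mixture of uniform
distributions on sets $\{1,\ldots,T\}$. So our upper bounds hold for all such
distributions, including the geometric and log-uniform ones, and the algorithm
need not know which is used.

\paragraph{Running times.}
The reduction adds only a fixed polynomial factor to the running time. For
example, planar $k$-median has a randomized $(1+\eta,\eta)$-oversampling
algorithm running in time $2^{\mathrm{poly}(1/\eta)}$ times a fixed polynomial
\cite{CPP19}. Theorem~\ref{thm:main} turns it into a $\delta$-smoothed
$(1+\eps)$-approximation running in time $2^{\mathrm{poly}(1/(\eps\delta))}$
times a fixed polynomial.

\paragraph{What we do not determine.}
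Theorem~\ref{thm:main} equates two thresholds but does not compute them, and we
do not find their values for Euclidean $k$-means or $k$-center in unbounded
dimension. Also, Proposition~\ref{prop:general} concerns the ratio on
\emph{almost all} budgets. The best \emph{expected} ratio for metric $k$-median
or $k$-means in \eqref{eq:experiment} could be strictly smaller.

\end{document}
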